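\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{THM}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{corol}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[lem]{Example}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Freeness and points of high multiplicity]{Freeness and points of high multiplicity, beyond the Faenzi--Vall\`es range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Faenzi and Vall\`es showed that the second Chern class decides whether $m=2k+r+1$ lines form a free arrangement with exponents $(k,k+r)$, once some point has multiplicity between $k$ and $k+r+1$. For real arrangements we lower the threshold for the maximal multiplicity from $k$ to $k-cr^2/m$, by proving a quantitative form of Ungar's theorem on directions. We also give a criterion in characteristic zero whose range is sharp at multiplicity $k-1$, and we extend the original theorem to $\PP^n$.
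\end{abstract}

\maketitle

\section*{Introduction}

Consider an arrangement $\cA$ of $m$ distinct hyperplanes in the projective space $\PP^n$ over a field $\K$. Write $D(\cA)$ for its module of logarithmic derivations, and $\cT_\cA$ for the sheaf attached to the quotient of $D(\cA)$ by the Euler derivation. One calls $\cA$ \emph{free with exponents} $(d_1,\dots,d_n)$ when $\cT_\cA\simeq\bigoplus\cO_{\PP^n}(-d_i)$. Terao's conjecture predicts that freeness can be read from the intersection lattice, see \cite{OT}.

Our starting point is the following result of Faenzi and Vall\`es \cite[Theorem 2]{FV}. Let $k\ge1$, $r\ge0$, and let $\cA$ consist of $m=2k+r+1$ lines, with a point of multiplicity $h$ such that $k\le h\le k+r+1$. Then $\cA$ is free with exponents $(k,k+r)$ exactly when $c_2(\cT_\cA)=k(k+r)$. Over $\R$ the same authors use Ungar's theorem \cite{Ung} to reach $h=k-1$ under an extra hypothesis. This is an alignment condition in the first arXiv version and, as we recall it, the inequality $k\le 3r+5$ in the published one.

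Abe \cite{Abe14} replaced the pencil by a free subarrangement, and Dimca \cite{Dim} related $h$ to the least degree of a derivation. Dimca, K\"uhne and Pokora \cite{DKP} study $h=k-1$ and some examples with $h=k-2$, leaving Terao's conjecture open already for $h=k-1$. With no hypothesis on $h$, Anghel and Stan \cite{AS20} prove the conjecture over $\C$ for $m\le20$ and for $k\le9$, with computer assistance. We know of no earlier criterion of Faenzi--Vall\`es type in which $k-h$ is unbounded.

Our main result gives one. For an absolute constant $c>0$, the equality $c_2(\cT_\cA)=k(k+r)$ characterizes freeness with exponents $(k,k+r)$ for every real arrangement whose maximal multiplicity $h$ satisfies
\[
k-c\,r^2/m\ \le\ h\ \le\ k+r+1
\]
(Theorem \ref{real}). Thus $h=k-1$ needs only $r$ of order $\sqrt k$, and when $r$ is proportional to $k$ the threshold drops by a fixed proportion of $k$. The proof shows that no real arrangement in the added range has this Chern class. It rests on a new lower bound for the secants of a planar point set whose direction avoids a given set (Theorem \ref{ungar}).

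Over $\C$ this statement is false. In characteristic zero we prove instead that a point of multiplicity $h<k$ suffices whenever $(k-h)(k-r-5)\le r$, if one adds the necessary condition that no line carries more than $k+r+1$ multiple points (Theorem \ref{zero}). The inequality is optimal for $h=k-1$, and asymptotically optimal up to a factor $2$ for every other value of $k-h$. Lastly, Theorem \ref{higher} extends the Faenzi--Vall\`es criterion to every dimension and every field.

These results stop short of Terao's conjecture for $h=k-1$. For bounded $r$ and large $k$ they add nothing to the planar range of \cite{FV}.

\medskip

Section \ref{s1} contains a formula for $c_2$ used throughout. Section \ref{s2} derives the real criterion from the bound on secants, which is proved in Section \ref{s3}. Sections \ref{s4} and \ref{s5} treat characteristic zero and higher dimension.

\section{Projection from a point and the second Chern class}\label{s1}

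Let $n\ge2$. By a \emph{flat} we mean the intersection $Y$ of two distinct hyperplanes of $\cA$, and $\mu_Y$ denotes the number of hyperplanes containing $Y$. Put
\[
c_2(\cA)=\sum_Y(\mu_Y-1)-(m-1).
\]
For $n=2$ this is $c_2(\cT_\cA)$. If $\cA$ is free with exponents $(d_1,\dots,d_n)$, it equals $\sum_{i<j}d_id_j$ by Terao's factorization theorem \cite{OT}.

Fix a point $x$ lying on $h\ge1$ hyperplanes. These form the arrangement $\cA_x$, and $N=m-h$ hyperplanes remain. A flat is \emph{remote} if no hyperplane of $\cA_x$ contains it. We set
\[
\gamma=\sum_{Y\text{ remote}}(\mu_Y-1).
\]

\begin{lem}\label{c2}
We have $c_2(\cA)=c_2(\cA_x)+(h-1)N+\gamma$. In particular, if $n=2$, $m=2k+r+1$, $c_2(\cA)=k(k+r)$ and $h=k-\delta$, then $\gamma=(\delta+1)(\delta+r+1)$.
\end{lem}

\begin{proof}
The flats through $x$ contribute $c_2(\cA_x)+h-1$ to $\sum(\mu_Y-1)$. Any other flat that is not remote lies in exactly one hyperplane of $\cA_x$, and those lying in a given hyperplane contribute $N$. This proves the formula. For $n=2$ one has $c_2(\cA_x)=0$.
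\end{proof}

\section{Real line arrangements}\label{s2}

In this section $\K=\R$.

\begin{THM}\label{real}
There is an absolute constant $c>0$ with the following property. Let $k\ge1$, $r\ge0$, and let $\cA$ be an arrangement of $m=2k+r+1$ real lines whose maximal multiplicity $h$ satisfies
\[
k-c\,r^2/m\le h\le k+r+1.
\]
Then $\cA$ is free with exponents $(k,k+r)$ if and only if $c_2(\cA)=k(k+r)$. In that case $h\ge k$.
\end{THM}

\begin{corol}
Let $\cA$ be a free line arrangement with exponents $(k,k+r)$, $k\ge1$, having a point of multiplicity at least $k-cr^2/m$. If its lattice can be realized over $\R$, then every realization of this lattice is free.
\end{corol}

\begin{proof}
A point of multiplicity $h$ gives a non-zero section of $\cT_\cA(m-h)$, so $h\le k+r+1$. By Theorem \ref{real}, applied to a real realization, the maximal multiplicity is at least $k$. Now apply \cite[Theorem 2]{FV}, or Theorem \ref{higher} over an arbitrary field.
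\end{proof}

\begin{eg}
The value $h=k-1$ cannot be allowed for all $(k,r)$. The $15$ mirrors of the icosahedron have exponents $(5,9)$ and six quintuple points, and each mirror has six multiple points, two of them quintuple. Delete two mirrors meeting at a double point. The remaining $13$ lines have $c_2=45-5-4=36$ and $h=5$. They keep a derivation of degree $5$, so they are not free with exponents $(6,6)$.
\end{eg}

The theorem comes from the following inequality. A \emph{secant} of a finite set $Z$ is a line containing at least two of its points.

\begin{THM}\label{ungar}
There is an absolute constant $c_0>0$ with the following property. Let $Z\subset\R^2$ consist of $N$ points, and let $X$ be a set of $h\le N-2$ directions. Assume that every line contains fewer than $(N+h)/2$ points of $Z$. Then
\[
\sum_{L}\bigl(|L\cap Z|-1\bigr)\ \ge\ c_0\,\frac{(N-h)^3}{N},
\]
where $L$ runs over the secants of $Z$ whose direction is not in $X$.
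\end{THM}

\begin{proof}[Proof of Theorem \ref{real}]
Take $c=c_0/2$. Freeness implies the equality for $c_2$, and the converse for $h\ge k$ is \cite[Theorem 2]{FV}. So assume $c_2(\cA)=k(k+r)$ and $\delta=k-h\ge1$. We must show that $\delta>cr^2/m$.

Choose a point $x$ of multiplicity $h$, and take the line dual to $x$ as the line at infinity of the dual plane. The lines of $\cA_x$ become a set $X$ of $h$ directions, and the other lines become a set $Z$ of $N=m-h$ affine points. Remote points correspond to secants with direction outside $X$. We have $u=N-h=2\delta+r+1\ge 3$, and a line contains at most $h<(N+h)/2$ points of $Z$. Theorem \ref{ungar} and Lemma \ref{c2} give
\[
c_0u^3/N\le(\delta+1)(\delta+r+1)\le2\delta u .
\]
Hence $\delta\ge cu^2/N>cr^2/m$.
\end{proof}

\section{Secants whose direction avoids a given set}\label{s3}

We now prove Theorem \ref{ungar}. The framework is the rotating projection of Goodman and Pollack \cite{GP}, and the idea of counting the moves between two crossings of a barrier is Ungar's \cite{Ung}. What we add is an average over many barriers and over many chains of moves, so that no secant is used too often.

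Put $u=N-h$, and write $\gamma$ for the sum to be estimated. Ungar's theorem says that $N$ non-collinear points determine at least $N-1$ directions, so $\gamma\ge u-1\ge u/2$. This suffices when $u\le100\sqrt N$. From now on $u>100\sqrt N$, and in particular $u>10^4$.

\subsection{Events and levels}
For $\omega\in\R/2\pi\mathbb Z$, order $Z$ by the scalar product with $(\cos\omega,\sin\omega)$. An \emph{event} $v$ consists of an angle $\omega_v$ and a secant $L_v$ orthogonal to $(\cos\omega_v,\sin\omega_v)$. Each secant gives two events. We write $\mu_v=|L_v\cap Z|$.

At an angle carrying no event, called \emph{regular}, the points have ranks $1,\dots,N$. We write $\omega^-$ and $\omega^+$ for regular angles immediately before and after $\omega$. The points of $L_v$ occupy the same \emph{block} of consecutive ranks at $\omega_v^-$ and at $\omega_v^+$, in opposite orders. Any two points swap exactly once per half-turn. The $2h$ angles orthogonal to the directions in $X$ are \emph{good}. All other angles, and their events, are \emph{bad}. Thus $\sum_{v\text{ bad}}(\mu_v-1)=2\gamma$.

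Set $\eta=u/N\le1$. Let $0<\varepsilon\le1/200$ be an absolute constant to be fixed later, and define the non-decreasing function
\[
\tau(d)=\Bigl\lfloor\varepsilon\min\bigl\{(\eta d)^{3/2},\ \eta\sqrt{ud},\ \eta u\bigr\}\Bigr\rfloor,\qquad d\ge0 .
\]

A \emph{level} is an integer $j$ with $N/2-u/8\le j\le N/2$. Fix one until \S\ref{sum}. A point is \emph{low} if its rank is at most $j$, and \emph{high} otherwise. For regular angles, let $\varphi(\omega,\omega')$ count the points that are low at $\omega$ and high at $\omega'$. This function is symmetric, satisfies the triangle inequality, and has $\varphi(\omega,\omega+\pi)=j$.

An event $v$ with block $\{a+1,\dots,a+\mu_v\}$ has \emph{order}
\[
d_v=\max\{0,\min\{j-a,\ a+\mu_v-j\}\}\le \mu_v/2 ,
\]
and is a \emph{crossing} if $d_v>0$. An angle carries at most one crossing $v$, and then $\varphi(\omega_v^-,\omega_v^+)=d_v$. Let $\Delta_v$ be the distance from $j$ to the block of $v$, and put
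\[
t_v=\min\{\tau(d_v),\lfloor d_v/12\rfloor\},\qquad
w_v=\min\Bigl\{1,\frac{\mu_v-1}{1+\tau(\Delta_v/2)}\Bigr\}.
\]

\subsection{Counting good angles at one level}
For crossings $p,q$, let $f(p,q)$ be the diameter, with respect to $\varphi$, of the open arc running forward from $\omega_p$ to $\omega_q$. For $p=q$ this arc is a full turn.

\begin{lem}\label{sparse}
There is a set $\cP$ of crossings such that $2j\le\sum_{p\in\cP}(d_p+48t_p)$, and such that the following holds for cyclically consecutive $p,q\in\cP$. The arc $(\omega_p,\omega_q)$ is shorter than $\pi$, and $f=f(p,q)$ satisfies
\begin{equation}\label{gaps}
f\le12(t_p+t_q),\qquad f+d_q>6t_p,\qquad f+d_p>6t_q .
\end{equation}
\end{lem}

\begin{proof}
Take a non-empty set $\cP$ of minimal size satisfying the first inequality for all consecutive $p,q$. Such sets exist, since for the set of all crossings every $f$ is $0$.

We have $f\le24\varepsilon u\le u/8<j$, so no arc is longer than $\pi$. An arc of length $\pi$ would give $j=\varphi(\omega_p^+,\omega_q^+)\le f+d_q$. Then $\mu_q\ge2j-u/4\ge N-u/2=(N+h)/2$, against the hypothesis. In particular $|\cP|\ge3$.

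Suppose $f+d_q\le6t_p$, and let $q'$ follow $q$ in $\cP$. Since $12t_q\le d_q\le6t_p$, we get
\[
f(p,q')\le f+d_q+12(t_q+t_{q'})\le12(t_p+t_{q'}).
\]
So $q$ could be removed, contrary to minimality. The third inequality is symmetric.

Finally, apply the triangle inequality along two complementary half-turns with regular endpoints. Each arc occurs at most twice, so $2j\le\sum d_p+2\sum f(p,q)\le\sum(d_p+48t_p)$.
\end{proof}

Fix consecutive $p,q\in\cP$. Write $f=f(p,q)$, and let $W$ be the sum of $w_v$ over the bad events in the open arc $(\omega_p,\omega_q)$.

Given a regular angle $\omega'$ in this arc, let $A$ be the set of points that have rank in $[j+1,j+d_p]$ at $\omega_p^+$ and are high at $\omega'$. Then $A\subset L_p$ and $d_p-f\le|A|\le d_p$. List $A$ as $a_1,\dots,a_\alpha$ from highest to lowest. This order persists during the half-turn following $\omega_p$. Let $G$ be the set of points ranked above the block of $p$ at $\omega_p^+$.

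For $a\in A$, list the angles of this half-turn at which $a$ swaps with the points of $G$, in increasing order and with repetitions. Call the $t$-th one $\sigma(a,t)$. Each point of $G$ swaps with $a_1,\dots,a_\alpha$ at strictly increasing angles, so
\begin{equation}\label{chain}
\sigma(a_1,t)<\dots<\sigma(a_\alpha,t).
\end{equation}

\begin{lem}\label{random}
Assume $f\le d_p$ and $|G|>t_p$. Then there is $t\in\{1,\dots,t_p+1\}$ such that at most $12\tau(d_p)+W$ of the angles $\sigma(a,t)$ preceding $\omega'$ are bad.
\end{lem}

\begin{proof}
If $t_p<\tau(d_p)$, then $|A|\le d_p<12\tau(d_p)$ and any $t$ works. So let $t_p=\tau(d_p)$, and choose $t$ uniformly at random.

Suppose $\sigma(a,t)<\omega'$, and let $v$ be the event at this angle with $a\in L_v$. Between $\omega_p^+$ and $\omega_v^-$, the point $a$ has overtaken at most $t_p$ points. A point that has overtaken $a$ started below the block of $p$, hence low. It is above $a$ at $\omega'$, hence high there. So there are at most $f$ such points. The rank of $a$ at $\omega_v^-$ therefore lies in $[j+1-f,\,j+d_p+t_p]$, and $\Delta_v\le2d_p$.

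The line $L_v$ contains only one point of $A$, so a given $v$ arises for at most $\mu_v-1$ values of $t$. As $\tau(\Delta_v/2)\le t_p$, it arises with probability at most $w_v$. The expected number of bad angles is thus at most $W$.
\end{proof}

The construction and the lemma remain valid with high and low exchanged. They also apply to $q$, with the sense of rotation reversed.

\begin{lem}\label{count}
The number of good angles in $(\omega_p,\omega_q]$ is at least
\[
d_p+d_q-4f-13\bigl(\tau(d_p)+\tau(d_q)\bigr)-2\sum w_v ,
\]
where the sum is over the bad events in $(\omega_p,\omega_q]$.
\end{lem}

\begin{proof}
There is nothing to prove if $d_p,d_q\le2f$. Up to reversing the rotation, two cases remain.

\smallskip
\emph{Case $d_q\le2f<d_p$.} By \eqref{gaps} we have $f/2>t_p$. By the triangle inequality, some $\omega'$ in the arc has $\varphi(\omega_p^+,\omega')\ge f/2$. Compare $\omega_p^+$ with $\omega'$, and let $U$ be the set of points going from low to high and $V$ the set going from high to low. Both have more than $t_p$ elements.

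Every point of $U$ swaps with every point of $V$ between these two angles, so $L_p$ cannot meet both sets. Exchanging high and low if needed, assume $L_p\cap V=\emptyset$. Then $V\subset G$, and every point of $V$ swaps with every point of $A$ before $\omega'$. Hence all the angles \eqref{chain} precede $\omega'$ when $t\le t_p+1$. Their number is at least $d_p-f\ge d_p+d_q-3f$, and Lemma \ref{random} concludes. Only angles of the open arc were used.

\smallskip
\emph{Case $d_p,d_q>2f$.} The lines $L_p$ and $L_q$ are distinct, so they share at most one point of $Z$. Exchanging high and low if needed, assume that no common point is high at both $\omega_p^+$ and $\omega_q^-$.

Form $A$ with $\omega'=\omega_q^-$. Working backwards from $q$, with $\omega'=\omega_p^+$, form in the same way a set $B=\{b_1,\dots,b_\beta\}\subset L_q$ and angles $\sigma'(b,t')$. Our assumption gives $A\cap L_q=B\cap L_p=\emptyset$. So $B$ lies above the block of $p$ at $\omega_p^+$, while $A$ lies above the block of $q$ at $\omega_q^-$. Every $a_i$ therefore swaps with $b_\beta,\dots,b_1$, in this order, inside the arc.

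By \eqref{gaps} we have $\beta\ge d_q-f>(d_q+f)/3>t_p$, and likewise $\alpha>t_q$. Choose $t\le t_p+1$ and $t'\le t_q+1$ by Lemma \ref{random}, applied to $p$ and to $q$. Let $\omega^*$ be the angle of the arc at which $a_{\alpha+1-t'}$ swaps with $b_{\beta+1-t}$. Up to and including $\omega^*$, the first of these points has swapped with $t$ points of $B\subset G$. By \eqref{chain} and by symmetry,
\[
\sigma(a_i,t)\le\omega^*\quad(i\le\alpha+1-t'),\qquad
\sigma'(b_i,t')\ge\omega^*\quad(i\le\beta+1-t).
\]
These two lists share at most one angle. Together with $\omega_q$ they give at least
\[
\alpha+\beta+2-t-t'\ge d_p+d_q-2f-t_p-t_q
\]
distinct angles. Apart from $\omega_q$, at most $12\tau(d_p)+12\tau(d_q)+2W$ of them are bad. Since $w_q=1$, the lemma follows.
\end{proof}

Add these estimates around the circle, and use $\sum f(p,q)\le24\sum t_p$ and Lemma \ref{sparse}. We obtain $h\ge2j-109\sum_v\tau(d_v)-\sum_{v\text{ bad}}w_v$. As $2j\ge N-u/4$, every level satisfies
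\begin{equation}\label{level}
\frac{3u}4\le109\sum_v\tau(d_v)+\sum_{v\text{ bad}}w_v .
\end{equation}

\subsection{Summing over the levels}\label{sum}

\begin{proof}[Proof of Theorem \ref{ungar}]
The number of levels lies between $u/9$ and $u$. We sum \eqref{level} over all of them, so the left side is at least $u^2/12$.

Let $n(d)$ be the number of events with $\mu_v\ge2d$. The Szemer\'edi--Trotter theorem \cite{ST} gives $n(d)\le C(N^2/d^3+N/d)$ for $d\ge1$, with $C$ absolute. An event has a given order $d\ge1$ at no more than two levels, and $\tau(d)=0$ for $d<1/\eta$. Since $u^2\ge N$, we get
\begin{align*}
\sum_j\sum_v\tau(d_v)&\le2\sum_{1/\eta\le d\le u}\tau(d)\,n(d)+u\cdot\varepsilon\eta u\cdot n(u)\\
&\le2C\varepsilon\Bigl(\eta^{3/2}N^2\sum_{d\ge1/\eta}d^{-3/2}+\eta N\sqrt u\sum_{d\le u}d^{-1/2}+u^2\Bigr)
\le12C\varepsilon u^2 .
\end{align*}
Fix $\varepsilon$ so that $109\cdot12C\varepsilon\le1/24$. Then $\sum_j\sum_{v\text{ bad}}w_v\ge u^2/24$.

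On the other hand,
\[
\sum_{\Delta=1}^u\frac1{1+\tau(\Delta/2)}\le\frac1\eta+\frac1\varepsilon\sum_{\Delta>1/\eta}\Bigl(\frac2{\eta\Delta}\Bigr)^{3/2}+\frac1{\varepsilon\eta}\sum_{\Delta=1}^u\Bigl(\sqrt{\frac2{u\Delta}}+\frac1u\Bigr)\le\frac{14}{\varepsilon\eta}.
\]
For a fixed event $v$, at most $\mu_v$ levels have $\Delta_v=0$, and each positive value of $\Delta_v$ occurs at most twice. As $\tau$ is non-decreasing and there are at most $u$ levels,
\[
\sum_jw_v\le\mu_v+\frac{28(\mu_v-1)}{\varepsilon\eta}\le\frac{30(\mu_v-1)}{\varepsilon\eta}.
\]
Summing over the bad events gives $u^2/24\le60\gamma/(\varepsilon\eta)$, that is, $\gamma\ge\varepsilon u^3/(1440N)$.
\end{proof}

\section{Line arrangements in characteristic zero}\label{s4}

Here $\K$ is any field of characteristic zero, and $n_H$ denotes the number of multiple points on a line $H$ of the arrangement.

\begin{THM}\label{zero}
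Let $\cA$ be an arrangement of $m=2k+r+1$ lines, $r\ge0$, with a point of multiplicity $h=k-\delta\ge1$. Assume $\delta\ge1$ and
\[
\delta\,(k-r-5)\le r .
\]
Then $\cA$ is free with exponents $(k,k+r)$ if and only if $c_2(\cA)=k(k+r)$ and $n_H\le k+r+1$ for all $H\in\cA$. In particular, Terao's conjecture holds for such free arrangements.
\end{THM}

\begin{eg}
The range is tested by triangular arrangements of the kind studied in \cite{MV}. Put $\nu=k-2$ and consider
\[
x_0x_1x_2(x_0^\nu-x_1^\nu)(x_1^\nu-x_2^\nu)(x_0^\nu-x_2^\nu)=0 .
\]
This arrangement has the derivation $\sum x_i^{k-1}\partial_i$. It has $k^2-k+1$ multiple points, with $k$ on each line. Suppose that a subarrangement of $2k+r+1$ lines misses exactly $r+1$ of these points. Counting incidences gives $c_2=k(k+r)$, and clearly $n_H\le k$. It is not free, because of the derivation of degree $k-1$.

For any $k\ge2r+6$, delete $x_2=0$, any $r+1$ of the lines $x_0=\zeta x_1$, and any $k-2r-6$ of the lines $x_0=\zeta x_2$, where $\zeta^\nu=1$. This gives such a subarrangement, with maximal multiplicity $k-1$. So for $\delta=1$ the condition $k\le2r+5$ is optimal for every $r$, and Theorem \ref{real} fails over $\C$.

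For $\delta\ge2$ and $b\ge1$, take $\nu=\delta(b\delta+2b+2)$ and $r=b\delta^2-1$. Among the $\nu$-th roots of unity, let $U$ be a union of $b$ cosets of the subgroup of order $\delta$. Delete the lines $x_1=\zeta x_2$ with $\zeta^\delta=1$, the lines $x_0=\zeta x_1$ and $x_0=\zeta x_2$ with $\zeta\in U$, and $\delta-1$ further lines $x_0=\zeta x_2$. We obtain an example with $h=k-\delta$ and $\delta(k-r-5)=2(r+1)+2\delta(\delta-1)$. So the bound $r$ cannot be replaced by $\kappa r$ for any $\kappa>2$.
\end{eg}

We will use three known facts.
\begin{itemize}
\item[(a)] If $m=2k+r+1$, $c_2(\cA)=k(k+r)$ and $\cA$ is not free, then $\cT_\cA(k-1)$ has a non-zero section \cite[Lemma 2.4]{FV}.
\item[(b)] For $H\in\cA$ the quotient $\cT_{\cA\setminus H}/\cT_\cA$ is $\cO_H(n_H+1-m)$. If $\cA$ is free with exponents $(k,k+r)$, then $n_H\le k+r+1$ \cite[Propositions 5.1, 5.2]{FV}.
\item[(c)] Let $H$ belong to an arrangement $\cB$, and let all points of $H$ have multiplicity less than $(|\cB|+1)/2$. If $\cT_\cB|_H\simeq\cO_H(-a)\oplus\cO_H(-b)$, then $|a-b|\le n_H-2$. This is Abe's bound for balanced multiarrangements \cite{Abe13}, applied to the Ziegler restriction \cite{Yos}.
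\end{itemize}

By (b) the conditions of the theorem are necessary. For the converse we may take $\K=\C$. We assume that the conditions hold and that $\cA$ is not free.

The lines are not all concurrent, since $c_2(\cA)\ne0$. So the bound on $n_H$ excludes multiplicities above $k+r+1$. By \cite[Theorem 2]{FV}, all multiplicities are then at most $k-1$.

Let $\theta$ be a non-zero section of $\cT_\cA(s)$ with $s$ minimal. By (a), $s=k-i$ with $i\ge1$. The zero scheme $\Xi$ of $\theta$ is finite, of length $c_2(\cT_\cA(s))=i(i+r)$. We put
\[
\rho=3s-m=k-r-1-3i .
\]

\begin{lem}\label{rho}
As a section of $\cT_{\PP^2}(s-1)$, the field $\theta$ vanishes on no curve. Moreover $\rho\ge2$.
\end{lem}

\begin{proof}
Suppose $\theta$ vanishes on an irreducible curve, and divide by its equation. By minimality the curve is a line $H\in\cA$, and the quotient is a section of $\cT_{\cA\setminus H}(s-1)$ not lying in $\cT_\cA(s-1)$. Then (b) gives $n_H\ge m-s>k+r+1$, which is excluded.

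For the second claim we use the residual inflection curve, as in \cite{AS16}. Let $\nabla$ be the flat connection of an affine chart. The inflection divisor $\theta\wedge\nabla_\theta\theta=0$ has degree $3s$, unless its equation vanishes identically, in which case $\theta$ defines a pencil of lines \cite{Per}. The latter would make $\cA$ concurrent.

The covariant derivative of one logarithmic field along another is logarithmic, because the components of $\cA$ are lines. So the inflection divisor is the sum of $\cA$ and a curve $R$ of degree $\rho$. Write $\theta=a\theta_1+b\theta_2$ in a local basis of logarithmic fields. The equation of $R$ is then $a\,\theta(b)-b\,\theta(a)$ modulo $(a,b)^3$, so it lies in $(a,b)^2$. Thus $R$ is singular at the points of $\Xi\ne\emptyset$, and $\rho\ge2$.
\end{proof}

Let $x$ be the point of multiplicity $h$. Let $g$ be the product of the equations of the $N=m-h$ lines missing $x$, and let $\partial$ be the constant derivation given by $x$. Then $\theta_0=g\partial$ is a section of $\cT_\cA(N)$. We compute its zero scheme.

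Near $x$ it is a unit times the radial field, so it does not vanish there as a section of $\cT_\cA(N)$. At another point, take affine coordinates $(\xi,y)$ centred there with $\partial=\partial_y$. Let $g_0$ be the product of the $\mu$ factors of $g$ vanishing at the point. If $\mu=0$ or $\{\xi=0\}\in\cA$, then $g_0\partial_y$ is part of a local basis. Otherwise the radial field and the Hamiltonian field of $g_0$ form a basis, in which $\mu g_0\partial_y$ has coordinates $(\partial_yg_0,-\xi)$. So $\theta_0$ vanishes only at the remote points, with ideal $(\xi,y^{\mu-1})$.

As $s<N$, the form $P=\theta_0\wedge\theta$ is non-zero. It vanishes on $\Xi$ and has degree
\[
e=s+1-h=\delta+1-i .
\]
For an irreducible component $C$ of $\{P=0\}$, let $z$ and $z_0$ be the numbers of zeros of $\theta$ and $\theta_0$, as sections of the pull-backs of $\cT_\cA(s)$ and $\cT_\cA(N)$ to the normalization of $C$. The length of $\Xi\cap C$ is at most $z$.

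\begin{lem}\label{component}
We have $z\le(\rho-1)\deg C$.
\end{lem}

\begin{proof}
Put $b=\deg C$. On the normalization the two sections span the same line subbundle, so
\begin{equation}\label{zz}
z=z_0-(N-s)b .
\end{equation}

Suppose first that $C$ is not a line through $x$. Then $C\notin\cA$, for otherwise the vector field $\theta$ would vanish on $C$, as $\theta_0$ does. Consider a branch of $C$ of multiplicity $\nu=\min\{\ord\xi,\ord y\}$ at a remote point of multiplicity $\mu\ge2$. Its contribution to $z_0$ is
\[
\min\{\ord\xi,(\mu-1)\ord y\}\le\tfrac12(\mu\nu+\ord\xi-\nu).
\]
B\'ezout's theorem for $C$ and $g$ gives $\sum\mu\nu\le Nb$. The Riemann--Hurwitz formula for the projection from $x$ gives $\sum(\ord\xi-1)\le b(b-1)$. By \eqref{zz} and Lemma \ref{rho},
\[
z\le\tfrac12b(2s-N+b-1)=\tfrac12b(\rho+b-e)\le\tfrac12b\rho\le b(\rho-1).
\]

Suppose next that $C$ is a line through $x$ with $C\notin\cA$. Then $\theta$ is logarithmic for $\cB=\cA\cup\{C\}$, and (c) gives $m-2s\le n_C-2$. Here $z_0=N-(n_C-1)$, so \eqref{zz} yields $z=s+1-n_C\le\rho-1$.

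Finally let $C\in\cA_x$. Removing the zeros of $\theta|_C$ gives a section of $\cT_\cA(s-z)|_C$, so $m-1-2(s-z)\le n_C-2$ by (c). The induced section of $\cT_C(s-z-1)$ is non-zero by Lemma \ref{rho}, and it vanishes at the multiple points. So $n_C\le s-z+1$. Together these give $z\le\rho/3\le\rho-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zero}]
Factor $P$ into irreducible forms, with repetitions, and filter $\cO_\Xi$ by their partial products. The length of $\Xi$ is then at most the sum of the lengths of the corresponding schemes $\Xi\cap C$. By Lemma \ref{component},
\[
r+1\le i(i+r)\le e(\rho-1)\le\delta(k-r-5),
\]
since $1\le e\le\delta$ and $1\le\rho-1\le k-r-5$. This contradicts the hypothesis.
\end{proof}

\section{Hyperplane arrangements with a point of high multiplicity}\label{s5}

Now $\K$ is arbitrary and $n\ge2$. We regard $\cA_x$ as an arrangement in the space $\PP^{n-1}$ of lines through $x$. It is free whenever $\cA$ is. Criteria involving $c_2$ and a restriction are due to Abe and Yoshinaga \cite{AY}, and the roots of the characteristic polynomials of $\cA$ and of its localizations are compared in \cite{Abe21}.

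\begin{THM}\label{higher}
Let $1\le d_1\le\dots\le d_n$, and let $\cA$ consist of $1+\sum d_i$ hyperplanes of $\PP^n$. Suppose that, for some point $x$, the arrangement $\cA_x$ is free with exponents $d_1\le\dots\le d_{n-2}\le e$, where
\[
d_{n-1}-1\le e\le d_n .
\]
Then $\cA$ is free with exponents $(d_1,\dots,d_n)$ if and only if $c_2(\cA)=\sum_{i<j}d_id_j$.
\end{THM}

For $n=2$ we have $e=h-1$, and this is \cite[Theorem 2]{FV}. The value $e=d_{n-1}-1$ occurs in every dimension, for instance for the Coxeter arrangement $B_{n+1}$ with two coordinate hyperplanes deleted.

Write $S=\K[x_1,\dots,x_n,y]$ and $x=(0:\dots:0:1)$. The hyperplanes missing $x$ have equations $\ell_i=y-\lambda_i(x_1,\dots,x_n)$ for $1\le i\le N$. Let $F=D(\cA_x)\otimes S$, and let $Q$ be the cokernel of the diagonal map $S\to\bigoplus S/(\ell_i)$. Let $M\subset Q$ be the image of $F$ under $\theta\mapsto(\theta(\lambda_i))_i$. The Euler derivation maps to zero. A derivation $\theta+q\partial_y$ with $\theta\in F$ is logarithmic exactly when $q\equiv\theta(\lambda_i)$ modulo each $\ell_i$. This gives an exact sequence
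\begin{equation}\label{four}
0\to S(-N)\to D(\cA)\to F\to M\to0 .
\end{equation}

The module $Q$ has the resolution $0\to S(-N)\to S(-1)^N\to S^{N-1}\to Q\to0$. So its associated primes are the ideals $I_Y$ of the flats $\ell_i=\ell_j=0$. The resolution also gives, for any homogeneous ideal $I$ of codimension $2$, a graded injection
\begin{equation}\label{ext}
\Hom(S/I,Q)\hookrightarrow\Ext^2(S/I,S(-N)).
\end{equation}
For a submodule of $Q$, let $\len$ be the sum of its lengths at the primes $I_Y$. It vanishes only for the zero module.

\begin{lem}\label{length}
We have $\len M=\gamma$. At $I_Y$, the module $M$ is killed by the equation of the hyperplane spanned by $Y$ and $x$.
\end{lem}

\begin{proof}
Let $\alpha$ be this equation. Write the forms $\ell_i$ vanishing on $Y$ as $y'-a_i\alpha$, for $1\le i\le\mu$, with distinct $a_i\in\K$. At $I_Y$ the image of $\theta$ is $\theta(\alpha)\kappa$, where $\kappa$ is the class of $(a_i)_i$. We have $\alpha\kappa=0$. The element $y'^b\kappa=(a_i^{b+1}\alpha^b)_i$ vanishes exactly when a polynomial of degree at most $b$ takes the value $a_i^{b+1}$ at each $a_i$, that is, when $b\ge\mu-1$. So $\kappa$ generates a module of length $\mu-1$.

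If $Y$ is not remote, then $\alpha$ divides $\theta(\alpha)$, and $M$ vanishes at $I_Y$. If $Y$ is remote, take for $\theta$ the equation of $\cA_x$ times a constant derivation not killing $\alpha$. Then $\theta(\alpha)$ is a unit at $I_Y$.
\end{proof}

\begin{lem}\label{extremal}
A non-zero homogeneous element $\xi\in M$ satisfies $\len(S\xi)\ge N-1-\deg\xi$. If equality holds, a non-zero linear form kills $\xi$.
\end{lem}

\begin{proof}
If $\len(S\xi)=1$, then $\Ann\xi=I_Y$ for some $Y$. Since $\Ext^2(S/I_Y,S(-N))=(S/I_Y)(2-N)$, we get $\deg\xi\ge N-2$ from \eqref{ext}. If $\len(S\xi)\ge2$, take $Y$ in the support of $\xi$. Some linear form $\lambda\in I_Y$ does not kill $\xi$, and $0<\len(S\lambda\xi)<\len(S\xi)$. The inequality follows by induction.

Assume equality, with $\len(S\xi)\ge2$. By the inequality, each such multiplication lowers the length by exactly one. So $\xi$ has a multiple $\xi'$ of degree $N-3$ with $\len(S\xi')=2$. We claim that a non-zero linear form $\lambda$ kills $\xi'$.

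If $\xi'$ is supported on one flat, this follows from Lemma \ref{length}. Otherwise $\Ann\xi'=I_Y\cap I_{Y'}$. If this ideal contained no linear form, $I_Y+I_{Y'}$ would have codimension $4$. The target of \eqref{ext} would then be $(S/I_Y\oplus S/I_{Y'})(2-N)$, which is zero in degree $N-3$. This proves the claim.

Now $\len(S\lambda\xi)\le\len(S\xi)-2$. By the inequality this forces $\lambda\xi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{higher}]
Only sufficiency needs proof. We have $N=d_{n-1}+d_n-e$, and Lemma \ref{c2} gives $\gamma=(d_{n-1}-e)(d_n-e)$. If $\gamma=0$, then $M=0$ and $\{e,N\}=\{d_{n-1},d_n\}$. In this case \eqref{four} gives $D(\cA)\simeq F\oplus S(-N)$, as required.

Otherwise $\gamma>0$, so $e=d_{n-1}-1$ and $\gamma=d_n-e=N-1-e$. Some basis element of $F$, of degree at most $e$, has a non-zero image $\xi$. By Lemmas \ref{length} and \ref{extremal}, $\deg\xi=e$, $\len(S\xi)=\len M=\gamma$, and $I=\Ann\xi$ contains a linear form. The ideal $I$ is unmixed of codimension $2$, so it is a complete intersection of type $(1,\gamma)$.

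Since $M$ and $S\xi$ agree at every $I_Y$, we have $IM=0$. Thus \eqref{ext} embeds $M$ in $(S/I)(\gamma+1-N)=(S/I)(-e)$. This module is generated by any non-zero element of degree $e$, so $M=S\xi$.

After a change of basis, the kernel of $F\to M$ is therefore $F'\oplus I(-e)$, where $F'$ is free with generators of degrees $1,d_1,\dots,d_{n-2}$. By \eqref{four}, $D(\cA)\simeq F'\oplus D'$ with
\[
0\to S(-N)\to D'\to I(-e)\to0 .
\]
Such extensions are classified by $\Ext^2(S/I,S(e-N))_0=\K$. This one does not split, because $D'$ is reflexive. Up to a scalar it is thus the Koszul complex of $I$, and
\[
D'\simeq S(-e-1)\oplus S(-e-\gamma)=S(-d_{n-1})\oplus S(-d_n).\qedhere
\]
\end{proof}

\end{document}
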